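\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
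\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[F-structures without T-structures]{Closed manifolds with F-structures\\ but no T-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed nonpositively curved manifolds of each dimension $n\geq3$, orientable if $n\geq4$, that carry a polarized F-structure but no T-structure of any rank. This settles a problem raised by Paternain and Petean.
\end{abstract}
\maketitle

\section{Introduction}

The collapse of Riemannian manifolds with bounded curvature is governed by local torus actions, which have been formalized in two ways: the \emph{T-structures} of Gromov~\cite{gromov82}, and the more general \emph{F-structures} of Cheeger and Gromov~\cite{cg1,cg2}. Many F-structures are not T-structures. However, Paternain and Petean~\cite{pp03} pointed out that they knew of no \emph{manifold} that admits an F-structure and does not admit a T-structure. We give such manifolds, in every dimension in which they can exist.

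A T-structure on a closed manifold is a finite open cover together with a nontrivial torus action on each of its members, such that the overlaps are invariant and the actions commute on them, see Definition~\ref{def:T}. Fixed points are allowed. In an F-structure, each torus is only required to act on a finite normal covering of its open set, normalized by the deck group. The structure is \emph{polarized} if, roughly speaking, the actions can be taken locally free, and their joint orbits on overlaps have constant dimension, see~\cite{cg1}. Manifolds that are sufficiently collapsed with bounded curvature have F-structures~\cite{cg2}, and a polarized F-structure forces the minimal volume to vanish~\cite{cg1}. An arbitrary F-structure implies that the minimal entropy and the simplicial volume vanish, and that the manifold collapses with curvature bounded below~\cite{pp03}.

These consequences are the usual obstructions to T-structures, and they cannot tell the two notions apart. Besides, T-structures are quite flexible: they survive connected sums in dimensions at least $3$, and exist on all elliptic surfaces and on all closed simply connected $5$-manifolds~\cite{pp03}. Nevertheless, we prove:

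\begin{mainthm}\label{thm:A}
For each $n\geq3$, there is a closed connected $n$-manifold $M_n$ with nonpositive sectional curvature that admits a polarized F-structure, and hence has zero minimal volume, but admits no T-structure. It is orientable if $n\geq4$, and has a covering of degree $2$ or $4$ that admits a polarized T-structure.
\end{mainthm}

In particular, the existence of a T-structure does not descend along finite coverings. The manifold $M_n$ is a finite quotient of $\partial(X\times S)$, where $X$ and $S$ are truncated finite volume hyperbolic manifolds of dimensions $n-1$ and $2$. It is thus a relative of the graph manifolds in \cite{gromov78,fls}. The nonexistence statement follows from a homological one:

\begin{mainthm}\label{thm:B}
If $Y$ is a closed $n$-manifold with a T-structure, then every continuous map $Y\to M_n$ has degree zero modulo $2$.
\end{mainthm}

Consequently, there is no T-structure on any closed manifold homotopy equivalent to $M_n$, on any covering of $M_n$ of odd degree, or on the connected sum of $M_n$ with any closed $n$-manifold.

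The obstruction is located on a flat hypersurface $F\subset M_n$, along which two pieces of $M_n$ meet. The pieces collapse in different directions, which induce complementary totally geodesic foliations of $F$. For example, if $n=3$, then $F$ is a Klein bottle, and the two leaf spaces are an interval and a circle. A T-structure on $Y$ is forced by the curvature of $M_n$ to follow the first foliation on one side of $F$, and it must change direction over $F$. An F-structure can do so by having all of $F$ as an orbit. The orbits of a T-structure are tori, and those along which the change takes place turn out to wrap an even number of times around an exceptional leaf in $F$. This parity determines the degree.

In order to carry this out for an arbitrary T-structure, we first deform the given map so that it sends circle orbits to closed geodesics. Comparisons between local torus actions and the flats of a nonpositively curved manifold were made by Cao, Cheeger, and Rong~\cite{ccr}; the version needed here is obtained directly from the Riemannian center of mass~\cite{karcher}. Orbits that are homotopically trivial, including fixed points, are then cut away without affecting the degree.

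Together with known results in low dimensions, Theorem~\ref{thm:A} gives:

\begin{mainthm}\label{thm:C}
The existence of an F-structure implies the existence of a T-structure for all closed $n$-manifolds if and only if $n\leq2$, and for all closed orientable $n$-manifolds if and only if $n\leq3$.
\end{mainthm}

Our arguments depend on the fundamental group, and say nothing about the analogous problem for simply connected manifolds.

Here is an outline of the remaining sections. Section~\ref{sec:prelim} collects elementary facts on T-structures and constructs invariant partitions of unity. Maps into nonpositively curved manifolds are straightened in Section~\ref{sec:straight}. The parity count in flat manifolds is the subject of Section~\ref{sec:flat}. In Section~\ref{sec:construction}, we construct $M_n$ and describe its closed geodesics near $F$. Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Section~\ref{sec:proofs}.

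\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We adopt the following terminology:
\begin{enumerate}[\rm (i)]
\item Manifolds, maps, and actions are smooth, unless stated otherwise. Compact manifolds may be disconnected and may have boundary. All degrees are taken modulo $2$.
\item Geodesics have constant speed, possibly zero. A \emph{closed geodesic} is a geodesic defined on $S^1=\R/\Z$.
\item We write $\Sigma_k=\R^k/2\Z^k$, endowed with any constant multiple of its standard flat metric.
\end{enumerate}

\subsection{T-structures}
We use the following form of Gromov's definition, cf.~\cite{gromov82,pp03}. It imposes no condition on the dimension of orbits, and no nesting condition on the tori. A T-structure in the sheaf-theoretic sense of \cite{cg1} yields one in this sense, by choosing a finite cover by saturated open sets on which the stalks act.

\begin{definition}\label{def:T}
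A \emph{T-structure} on a compact manifold $Y$ is a finite open cover by sets $U_i$, called \emph{charts}, together with a torus action on each $U_i$ that is nontrivial on every component, such that each $U_i\cap U_j$ is invariant under the two corresponding actions, and these commute on $U_i\cap U_j$.
\end{definition}

By compactness, one may replace the charts with finitely many of their components, which cover $Y$ as well as any prescribed compact subset of each original chart. On a connected chart, some circle subgroup acts nontrivially. Therefore, \emph{we always assume that the torus acting on each chart is $S^1$}, and denote by $v_i$ the generating vector field on $U_i$.

The nontriviality requirement is equivalent to the isotropy representation being nontrivial at each fixed point, and it implies that the zero set of $v_i$ is nowhere dense. It is inherited by invariant open subsets. It is also inherited by $\partial Y$, since the isotropy representation at a boundary point is trivial on the normal line. Hence $\partial Y$ has an induced T-structure.

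For a nonempty set $J$ of indices, the torus $(S^1)^J$ acts on $U_J=\bigcap_{i\in J}U_i$. The \emph{orbit} of $y\in Y$ is its orbit under $(S^1)^J$ for $J=\{i:y\in U_i\}$. Since overlaps are invariant, all points of an orbit belong to the same charts. A function is \emph{invariant} if it is constant on orbits.

\begin{lemma}\label{lem:kernel}
Let $h$ be a map from a component of $U_i$ to a manifold, constant on the orbits of the circle. Then $\ker\dd h_y\neq0$ at all points $y$. If $v_i(y)=0$, then $\ker\dd h_y$ contains all nontrivial irreducible summands of the isotropy representation.
\end{lemma}

\begin{proof}
We have $\dd h(v_i)=0$. At a fixed point, $\dd h_y$ is an $S^1$-invariant linear map, so it vanishes on the nontrivial summands, of which there is at least one.
\end{proof}

In particular, if $Y$ is closed and $c$ is a regular value of an invariant function $\lambda$, then the T-structure restricts to T-structures on $\{\lambda\geq c\}$ and on $\{\lambda=c\}$.

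\subsection{Invariant partitions of unity}
A \emph{shrinking} of a T-structure is a T-structure obtained by restricting the actions to invariant open sets $U_i'\subset U_i$. Each of its orbits lies in an orbit of the original structure. The next statement plays the role of the invariant cutoff functions of \cite[Sec.~1]{cg1}; we include a proof, since our charts are not assumed to be nested.

\begin{lemma}\label{lem:partition}
Let $Y$ be a compact manifold with a T-structure. For each nonempty $J$ and $y\in U_J$, let $\Omega(J,y)\subset U_J$ be an open neighborhood of $(S^1)^J\cdot y$. There exist a shrinking $\{U_i'\}$, finitely many pairs $(J_\alpha,y_\alpha)$, and a partition of unity $\{\varphi_\alpha\}$ on $Y$, such that:
\begin{enumerate}[\rm (a)]
\item each $\varphi_\alpha$ is invariant for the shrinking;
\item $\supp\varphi_\alpha\subset\Omega(J_\alpha,y_\alpha)$;
\item if $\supp\varphi_\alpha$ meets $U_i'$, then $i\in J_\alpha$.
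\end{enumerate}
Each $U_i'$ can be required to contain a prescribed compact subset of $U_i$.
\end{lemma}

\begin{proof}
Choose compact $S^1$-invariant sets $E_{\{i\}}\subset U_i$ whose interiors cover $Y$ and contain the prescribed subsets. For $|J|\geq2$, define recursively
\[
E_J=(S^1)^J\cdot\bigcup\,(E_{J'}\cap E_{J''}),
\]
where the union is over all proper subsets $J',J''\subset J$ with $J'\cup J''=J$. Then $E_J$ is a compact $(S^1)^J$-invariant subset of $U_J$, and $E_{J'}\cap E_{J''}\subset E_{J'\cup J''}$ for all nonempty $J',J''$. Hence, the compact sets $K_i=\bigcup_{J\ni i}E_J\subset U_i$ satisfy
\[
K_i\cap K_j=\bigcup_{J\ni i,j}E_J,
\]
which is invariant under the $i$-th and $j$-th circles. The same is true of its interior, so the interiors $U_i'$ of the sets $K_i$ form a shrinking.

Given $y\in Y$, let $J=\{i:y\in K_i\}$. The $i$-th circle preserves both $K_i\cap K_j$ and $K_i\setminus K_j$, so $(S^1)^J\cdot y$ is disjoint from $K_j$ whenever $j\notin J$. Thus, this orbit has an $(S^1)^J$-invariant neighborhood inside $\Omega(J,y)\setminus\bigcup_{j\notin J}K_j$. By averaging, there is an $(S^1)^J$-invariant function $\psi\geq0$, compactly supported in this neighborhood, with $\psi(y)>0$. Extended by zero, $\psi$ is invariant under the $i$-th circle if $i\in J$, and its support misses $U_i'$ if $i\notin J$. Choose finitely many such functions $\psi_\alpha$ with positive sum, and set $\varphi_\alpha=\psi_\alpha/\sum_\beta\psi_\beta$.
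\end{proof}

\begin{corollary}\label{cor:cutoff}
Every T-structure has a shrinking $\{U_i'\}$ with the following property. For each set $\cA$ of indices, there is a function $\lambda_\cA\colon Y\to[0,1]$, invariant for the shrinking, that equals $1$ on $\bigcup_{i\in\cA}U_i'$ and vanishes outside $\bigcup_{i\in\cA}U_i$.
\end{corollary}

\begin{proof}
Take $\Omega(J,y)=U_J$, and let $\lambda_\cA$ be the sum of all $\varphi_\alpha$ with $J_\alpha\cap\cA\neq\emptyset$.
\end{proof}

\section{Straight maps}\label{sec:straight}

In this section, $M$ is a closed connected Riemannian manifold with nonpositive sectional curvature, and $Y$ is a compact manifold with a T-structure.

\begin{definition}
A map $f\colon Y\to M$ is \emph{straight} if, for all $i$ and $y\in U_i$, the image $\gamma_{i,y}(s)=f(s\cdot y)$ of the orbit of the $i$-th circle is a closed geodesic. The section $V_i=\dd f(v_i)$ of $f^*TM$ over $U_i$ is the \emph{velocity} of this chart. A chart is \emph{null} if its velocity vanishes identically.
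\end{definition}

\subsection{Velocities}
The following is a standard consequence of the convexity of Jacobi fields.

\begin{lemma}\label{lem:parallel}
If $f$ is straight, then $V_i$ is parallel for the connection induced on $f^*TM$. Moreover, every plane spanned by $V_i(y)$ and a vector in the image of $\dd f_y$ has zero curvature.
\end{lemma}

\begin{proof}
Varying $y$ in a direction $w\in T_yY$ gives a periodic Jacobi field $Z$ along $\gamma=\gamma_{i,y}$, with $Z(0)=\dd f(w)$ and $Z'(0)=\nabla_wV_i$. We have
\[
\tfrac12\big(|Z|^2\big)''=|Z'|^2-\langle R(Z,\gamma')\gamma',Z\rangle .
\]
Both terms on the right are nonnegative, and the integral of the left side over $S^1$ is zero. Therefore, both terms vanish identically.
\end{proof}

In particular, $|V_i|$ is constant on a connected chart, which is hence null as soon as $V_i$ vanishes at one point.

\subsection{Straightening}
We need three facts about the universal covering $\widetilde M$:
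\begin{enumerate}[\rm (i)]
\item Every finitely generated abelian subgroup of $\pi_1(M)$ preserves a flat in $\widetilde M$ (possibly a point), on which it acts by translations~\cite[Thm.~II.7.1]{bh}.
\item If $1\neq z\in\pi_1(M)$, the union of the geodesics $c\colon\R\to\widetilde M$ satisfying $c(s+1)=z\,c(s)$ is closed and convex. It splits isometrically as $B\times\R$, in such a way that these geodesics are the curves $s\mapsto(b,s_0+\ell s)$, with $\ell>0$ depending only on $z$ \cite[Prop.~II.6.2, Thm.~II.6.8]{bh}.
\item Given finitely many $p_\alpha\in\widetilde M$ and weights $m_\alpha\geq0$ with sum $1$, the function $\sum m_\alpha\dist(\cdot,p_\alpha)^2$ has a unique minimum point, the \emph{center of mass}. It depends smoothly on the points and weights, and lies in every closed convex set containing the points of positive weight~\cite{karcher}.
\end{enumerate}

\begin{proposition}\label{prop:straighten}
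If $Y$ is closed, then every continuous map $f_0\colon Y\to M$ is homotopic to a map that is straight for some shrinking of the T-structure.
\end{proposition}

\begin{proof}
Given $y\in U_J$, the orbit $\cO=(S^1)^J\cdot y$ is a quotient group of $(S^1)^J$, hence a torus $\R^k/L$. By (i), the image of $L=\pi_1(\cO)$ in $\pi_1(M)$ acts by translations on a flat. Thus, there is an $L$-equivariant affine map from $\R^k$ to this flat. It descends to a map $\cO\to M$ that takes circle orbits to geodesics, and that is homotopic to $f_0|_\cO$ because $M$ is aspherical. Let $\Omega(J,y)$ be an $(S^1)^J$-invariant tubular neighborhood of $\cO$. Composing with the equivariant projection $\Omega(J,y)\to\cO$ gives a map $\Omega(J,y)\to M$, homotopic to the restriction of $f_0$, that takes the orbits of the $i$-th circle to geodesics for all $i\in J$.

Apply Lemma~\ref{lem:partition} to these neighborhoods. For each $\alpha$, denote the above map by $f_\alpha\colon\Omega(J_\alpha,y_\alpha)\to M$, and fix a homotopy from $f_0$ to $f_\alpha$. Given $y\in Y$ and a lift of $f_0(y)$ to $\widetilde M$, these homotopies determine lifts $p_\alpha$ of all the points $f_\alpha(y)$ that are defined. Let $f(y)\in M$ be the projection of the center of mass of the $p_\alpha$, with weights $\varphi_\alpha(y)$. This does not depend on the lift of $f_0(y)$. The map $f$ is smooth by (iii), and is homotopic to $f_0$ along the geodesics joining the lift of $f_0(y)$ to the center of mass.

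Let $y\in U_i'$. Lift the loop $s\mapsto f_0(s\cdot y)$ to a curve $c_0\colon\R\to\widetilde M$, and let $z\in\pi_1(M)$ be such that $c_0(s+1)=z\,c_0(s)$. The weights $\varphi_\alpha(s\cdot y)$ do not depend on $s$. If $\varphi_\alpha(y)>0$, then $i\in J_\alpha$, so the corresponding lift $c_\alpha$ of $s\mapsto f_\alpha(s\cdot y)$ is a geodesic, and $c_\alpha(s+1)=z\,c_\alpha(s)$. If $z=1$, these geodesics are constant, and so is their center of mass. Otherwise, they lie in the convex set $B\times\R$ of (ii). Centers of mass of points of $B\times\R$ are determined by its own metric, so they commute with translations in the factor $\R$. Hence the center of mass of the points $c_\alpha(s)$ is again of the form $(b,s_0+\ell s)$. In both cases, $s\mapsto f(s\cdot y)$ is a geodesic.
\end{proof}

\section{Cycles in flat manifolds}\label{sec:flat}

In this section, we show that certain straight maps into closed flat manifolds have degree zero. Their domains are allowed to have boundary, as long as it lies in null charts.

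\subsection{Cycles and their degree}
Let $F$ be a closed connected flat $m$-manifold.

\begin{definition}
A \emph{cycle} in $F$ is a compact $m$-manifold $Q$ with a T-structure, together with a straight map $f\colon Q\to F$, such that $\partial Q$ is covered by null charts.
\end{definition}

\begin{lemma}\label{lem:degree}
If $f\colon Q\to F$ is a cycle, then the parity $\deg f$ of the number of points in $f^{-1}(q)$ is the same for all regular values $q$. It does not change under homotopies of $f$ throughout which the null charts remain null.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:kernel}, applied to $Q$ and to $\partial Q$, shows that every point of $\partial Q$ is critical for $f$, and that $f|_{\partial Q}$ has rank at most $m-2$ everywhere. Join two regular values by a path transverse to $f$ and to $f|_{\partial Q}$. This path misses $f(\partial Q)$, so its fiber product with $f$ is a compact $1$-manifold bounded by the two preimages.

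If $H\colon Q\times[0,1]\to F$ is a homotopy as in the statement, its restriction to $\partial Q\times[0,1]$ has rank at most $m-1$, so the image of this restriction has measure zero. Choose $q$ outside this image, regular for $H$ and for its two ends. Then $H^{-1}(q)$ is a compact $1$-manifold bounded by the preimages of $q$ under the two ends.
\end{proof}

Suppose now that $F=\widehat F/G$, where the finite group $G$ acts freely and isometrically on a flat torus $\widehat F$. A map $f\colon Q\to F$ induces a $G$-covering $\widehat Q\to Q$ and an equivariant map $\widehat f\colon\widehat Q\to\widehat F$. We call a cycle \emph{liftable} if $\widehat Q\to Q$ is trivial over each orbit of the T-structure.

\subsection{Reduction to a leaf}
Assume, in addition, that $\widehat F=\Sigma'\times\Sigma''$ is a product of flat tori of positive dimension, and that $G$ acts diagonally, by isometries of each factor. The tori $\{o\}\times\Sigma''$, $o\in\Sigma'$, project onto the leaves of a totally geodesic foliation of $F$. The leaf corresponding to $o$ is the flat manifold $\Sigma''/G_o$, where $G_o$ is the stabilizer of $o$. A cycle is \emph{tangent to $\Sigma''$} if all of its velocities are tangent to this foliation.

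\begin{proposition}\label{prop:slice}
For every liftable cycle in $F$ tangent to $\Sigma''$, and every $o\in\Sigma'$, there is a liftable cycle in $\Sigma''/G_o$ with the same degree.
\end{proposition}

\begin{proof}
Let $f\colon Q\to F$ be the given cycle. Each $(S^1)^J\cdot y$ lies in an orbit, so it has a neighborhood $\Omega(J,y)$ over which $\widehat Q\to Q$ is trivial. Apply Lemma~\ref{lem:partition}, prescribing compact subsets of the null charts that cover $\partial Q$, and replace the T-structure with the resulting shrinking. Then $f$ is still a liftable cycle.

Let $E$ be the vector space of parallel vector fields on $\Sigma'$, on which $G$ acts linearly. For each $\alpha$, choose a sheet $\widehat\Omega_\alpha\subset\widehat Q$ over $\Omega(J_\alpha,y_\alpha)$. Given $e\in E$, define an equivariant map $s_{\alpha,e}\colon\widehat Q\to E$ by
\[
s_{\alpha,e}(g\,\widehat y\,)=\varphi_\alpha(y)\;g\,e,\qquad g\in G,\ \ \widehat y\in\widehat\Omega_\alpha,
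\]
where $y$ is the projection of $\widehat y$, and by zero elsewhere. For each family $\mathbf e=(e_\alpha)$ of vectors in $E$, translating the $\Sigma'$-component of $\widehat f$ by $\sum_\alpha s_{\alpha,e_\alpha}$ produces an equivariant map $\widehat Q\to\widehat F$, which descends to $f_{\mathbf e}\colon Q\to F$. Since $\varphi_\alpha$ is invariant, $s_{\alpha,e}$ is constant along the lifts of circle orbits. Thus $f_{\mathbf e}$ is straight, and its lift has the same velocities as $\widehat f$. It is a liftable cycle tangent to $\Sigma''$, and $\deg f_{\mathbf e}=\deg f$ by Lemma~\ref{lem:degree}.

At each point some $\varphi_\alpha$ is positive, so the $\Sigma'$-component of the perturbed map is a submersion as a function of $\mathbf e$. By parametric transversality, we may fix $\mathbf e$ such that $f_{\mathbf e}$ and $f_{\mathbf e}|_{\partial Q}$ are transverse to the leaf $C=\Sigma''/G_o$. Then $Z=f_{\mathbf e}^{-1}(C)$ is a compact manifold with $\dim Z=\dim C$ and $\partial Z=Z\cap\partial Q$. It is a union of orbits, as the velocities are tangent to the leaves.

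If $y\in Z$ is fixed by the $i$-th circle, then $f_{\mathbf e}$ is invariant under this circle on the component of the chart containing $y$, by Lemma~\ref{lem:parallel}. Since $T_yZ\supset\ker(\dd f_{\mathbf e})_y$, Lemma~\ref{lem:kernel} shows that the isotropy representation on $T_yZ$ is nontrivial. So $Z$ inherits a T-structure, and $f_{\mathbf e}|_Z$ is a cycle in $C$. It is liftable, because the covering of $Z$ induced by $\Sigma''\to C$ is contained in $\widehat Q$. By transversality, each regular value of $f_{\mathbf e}|_Z\colon Z\to C$ is a regular value of $f_{\mathbf e}$, so the two degrees agree.
\end{proof}

\begin{corollary}\label{cor:circle}
If $\dim\Sigma''=1$ and some $G_o$ has even order, then every liftable cycle in $F$ tangent to $\Sigma''$ has degree zero.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:slice} provides a liftable cycle $Z\to\Sigma''/G_o$ with $\dim Z=1$. Each component of $Z$ is a single orbit, so the map on it factors through the covering $\Sigma''\to\Sigma''/G_o$, which has an even number of sheets.
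\end{proof}

\subsection{\texorpdfstring{The flat manifolds $F_n$}{The model flat manifolds}}\label{sub:models}
For each $n\geq3$, we define a closed flat $(n-1)$-manifold
\[
F_n=(\Sigma_{n-2}\times\Sigma_1)/G,
\]
where the coordinate on the last factor is denoted by $\theta$, and $G$ is as follows.

\smallskip
\emph{Case I: $n=3$, or $n$ is even.} Denote points of $\Sigma_{n-2}$ by $x$, and let $G\cong\Z_2$ be generated by
\[
\sigma(x,\theta)=(-x,\theta+1).
\]

\emph{Case II: $n\geq5$ is odd.} Denote points of $\Sigma_{n-2}=\Sigma_{n-3}\times\Sigma_1$ by $(x,u)$, and let $G\cong\Z_2\times\Z_2$ be generated by
\[
\sigma(x,u,\theta)=(-x,u,\theta+1),\qquad
\rho(x,u,\theta)=(\overline x,u+1,-\theta),
\]
where $\overline x$ is obtained from $x$ by changing the sign of its first coordinate.

\smallskip
The action is free, as $\sigma$ shifts $\theta$, while $\rho$ and $\sigma\rho$ shift $u$. Let $\cD$ be the parallel distribution $\{\dd x=0\}$ on $F_n$. It has rank $1$ in Case I, and rank $2$ in Case II.

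\begin{proposition}\label{prop:parity}
A liftable cycle in $F_n$ whose velocities lie in $\cD$ has degree zero.
\end{proposition}

\begin{proof}
The point $x=0$ is fixed by all of $G$. In Case I, the claim is thus an instance of Corollary~\ref{cor:circle}. In Case II, by Proposition~\ref{prop:slice}, it suffices to show that every liftable cycle $f\colon Z\to C$ has degree zero, where $C=(\Sigma_1\times\Sigma_1)/G$ is the Klein bottle given by
\[
\sigma(u,\theta)=(u,\theta+1),\qquad\rho(u,\theta)=(u+1,-\theta).
\]
We may assume that $Z$ and its charts are connected. If some orbit has dimension $2$, it is open and closed, hence equal to $Z$. Then $f$ factors through the $4$-sheeted covering of $C$, and $\deg f=0$.

Otherwise, $v_i$ and $v_j$ are linearly dependent at each point of $U_i\cap U_j$. On the dense subset where neither vanishes, $V_i$ is a nonzero multiple of $V_j$. By Lemma~\ref{lem:parallel} and connectedness, either all charts are null, or none is. In the first case, $f$ has no regular points, so $\deg f=0$. In the second, the velocities span a parallel line subbundle of $f^*TC$. On a component of $\widehat Z$, this subbundle is a constant line $\mathfrak l\subset\R^2$, preserved by the linear parts of the elements of $G$ that preserve that component.

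If $\mathfrak l$ is not a coordinate axis, these elements lie in $\langle\sigma\rangle$. Then $f$ factors through the double covering $(\Sigma_1\times\Sigma_1)/\langle\sigma\rangle\to C$, and $\deg f=0$. If $\mathfrak l$ is a coordinate axis, the cycle is tangent to one of the two circle factors. The origin of the other factor has a stabilizer of order $2$, since $\sigma$ fixes $u=0$ and $\rho$ fixes $\theta=0$. Hence $\deg f=0$ by Corollary~\ref{cor:circle}.
\end{proof}

\section{Construction of the examples}\label{sec:construction}

In this section, we build a nonpositively curved $n$-manifold that contains $F_n$ as a totally geodesic hypersurface. Fix $n\geq3$, and let $G$ act on $\Sigma_{n-2}$ and on $\Sigma_1$ as in Subsection~\ref{sub:models}.

\subsection{Hyperbolic manifolds with a symmetric cusp}
Prescribing a cusp by means of an integral quadratic form is a technique of Long and Reid~\cite{longreid}, see also McReynolds~\cite{mcreynolds}. For our groups, one explicit congruence condition is enough.

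\begin{lemma}\label{lem:X}
There is a connected, orientable, complete hyperbolic $(n-1)$-manifold $X^\circ$ of finite volume, with an isometric $G$-action, such that:
\begin{enumerate}[\rm (a)]
\item the cross-sections of all cusps are tori;
\item one cusp is $G$-invariant, with cross-section equivariantly homothetic to $\Sigma_{n-2}$;
\item in Case II, $\rho$ and $\sigma\rho$ have no fixed points in $X^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the quadratic form $|y|^2-ab$ on triples $(a,y,b)\in\R\times\R^{n-2}\times\R$, and identify hyperbolic space $H^{n-1}$ with one sheet of $\{|y|^2-ab=-1\}$. The group $\Lambda$ of integer $n\times n$ matrices that preserve the form and this sheet acts on $H^{n-1}$ discretely, with finite covolume~\cite{bhc}. The isometries fixing the null vector $(0,0,1)$ correspond to the Euclidean isometries $y\mapsto Ay+w$ of $\R^{n-2}$, through
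\[
(a,y,b)\longmapsto\big(a,\;Ay+aw,\;b+2\langle Ay,w\rangle+a|w|^2\big).
\]
Let $\Lambda_\infty$ be the group of those that lie in $\Lambda$. Since $(0,0,1)$ is a primitive integer vector, $\Lambda_\infty$ is the full stabilizer in $\Lambda$ of the corresponding point at infinity.

Let $\Pi$ be the group of all lifts to $\R^{n-2}$ of the action of $G$ on $\Sigma_{n-2}$, and let $L=2\Z^{n-2}$ be its translation subgroup, so that $\Pi/L=G$. Elements of $\Pi$ have integer $A$ and $w$, hence $\Pi\subset\Lambda_\infty$. Let $\Gamma\subset\Lambda$ be the kernel of reduction modulo $4n$. An element of $\Gamma\cap\Lambda_\infty$ has $A=\mathrm{Id}$ and $w\in4n\Z^{n-2}$, so it lies in $L$. Therefore, the normal subgroup $\Delta=\Gamma L$ of $\Gamma\Pi$ satisfies
\[
\Delta\cap\Lambda_\infty=L,\qquad \Gamma\Pi/\Delta\cong G.
\]

Elements of $L$ are unipotent, so elements of $\Delta$ have determinant $1$ and trace congruent to $n$ modulo $4n$. The eigenvalues of an elliptic or parabolic element have modulus $1$. If such an element lies in $\Delta$, its trace must then equal $n$, so it is unipotent. Thus $\Delta$ is torsion-free, preserves orientation, and its cusp subgroups consist of translations. The manifold $X^\circ=H^{n-1}/\Delta$ satisfies (a) and (b).

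If $\rho$ or $\sigma\rho$ had a fixed point, it would have a lift $g\in\Gamma\Pi$ of finite order. As $g^2\in\Delta$, we would have $g^2=1$. Now, $g$ is congruent modulo $\Gamma$ to some $h\in\Pi$ that shifts $u$ by an odd integer. Then $h^2\in\Gamma\cap\Lambda_\infty$ shifts $u$ by twice an odd integer, which is not a multiple of $4n$. This contradiction proves (c).
\end{proof}

Let $S^\circ$ be the torus $\C/\Z[\sqrt{-1}]$ with its four points of order at most $2$ removed, endowed with its complete conformal hyperbolic metric. Let $G$ act by $\sigma(z)=-z$ and, in Case II, $\rho(z)=\overline z$. Then $\sigma$ has no fixed points in $S^\circ$. On a cross-section of the cusp at $0$, it acts as a half-turn, and $\rho$ acts as a reflection. So this cross-section is equivariantly homothetic to the circle $\Sigma_1$ with coordinate $\theta$.

\subsection{\texorpdfstring{The manifolds $M_n$}{The manifolds}}
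We flatten the cusps in the usual way, cf.~\cite{gromov78}. Choose disjoint neighborhoods of the cusps of $X^\circ$ and of $S^\circ$, permuted by $G$, on which the metric has the form $\dd t^2+e^{-2t}g$, $t\in(-2,\infty)$, with $g$ flat. Fix a smooth function $\omega\colon\R\to(0,\infty)$ such that
\[
\omega(t)=e^{-t}\ \text{ for }t\leq-1,\qquad \omega''(t)>0\ \text{ for }t<0,\qquad\omega'(t)=0\ \text{ for }t\geq0 .
\]
Replace the metric on each cusp by $\dd t^2+\omega(t)^2g$, and discard the part $t>0$. This gives compact $G$-manifolds $X$ and $S$ with flat totally geodesic boundary. Their interiors have \emph{negative} sectional curvature, since in the modified regions each sectional curvature lies between $-\omega''/\omega$ and $-(\omega'/\omega)^2$. We regard $\Sigma_{n-2}$ and $\Sigma_1$ as components of $\partial X$ and $\partial S$.

Glue two Riemannian products along $\partial X\times\partial S$, to form the closed connected manifold
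\[
\widehat M_n=(X\times\partial S)\cup(\partial X\times S).
\]
Reversing the sign of $t$ on $S$, the metric near $\partial X\times\partial S$ reads
\begin{equation}\label{eq:collar}
\dd t^2+\omega(t)^2g_1+\omega(-t)^2g_2,\qquad -1<t<1,
\end{equation}
where $g_1$ and $g_2$ are flat metrics on $\partial X$ and $\partial S$, and $X\times\partial S$ lies on the side $t\leq0$. So the metric is smooth and nonpositively curved. The diagonal action of $G$ is isometric, and it is free by Lemma~\ref{lem:X} (c) and because $\sigma$ acts freely on $S$. We define
\[
M_n=\widehat M_n/G .
\]

The images in $M_n$ of the components of $\partial X\times\partial S$ are called \emph{walls}. Each wall is totally geodesic, and has a \emph{collar} $\{|t|<1\}$. We single out
\[
N_1=(X\times\Sigma_1)/G,\qquad N_2=(\Sigma_{n-2}\times S)/G,\qquad F=N_1\cap N_2 .
\]
The domains $N_1$ and $N_2$ are bounded by walls, and the wall $F$ is the flat manifold $F_n$. Its collar is identified with $F\times(-1,1)$. Let $\xi$ be the parallel line field on $N_1$ spanned by $\partial_\theta$. In Case II, let $\eta$ be the parallel line field on $N_2$ spanned by $\partial_u$. Along $F$, we have $\cD=\xi$ in Case I, and $\cD=\xi\oplus\eta$ in Case II.

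\subsection{Closed geodesics near the walls}

\begin{lemma}\label{lem:collar}
The function $t$ is constant along every closed geodesic contained in a collar. The geodesic is tangent to the factor $\partial S$ if $t<0$, and to the factor $\partial X$ if $t>0$.
\end{lemma}

\begin{proof}
Let $w_1$ and $w_2$ be the components of its velocity along $\partial X$ and $\partial S$. By \eqref{eq:collar},
\[
t''=\omega(t)\,\omega'(t)\,g_1(w_1,w_1)-\omega(-t)\,\omega'(-t)\,g_2(w_2,w_2).
\]
As $\omega'$ is negative on $(-\infty,0)$ and zero on $[0,\infty)$, we get $t\,t''\geq0$. Thus $t^2$ is convex and periodic, so $t$ is constant. The equation $t''=0$ then gives $w_1=0$ if $t<0$, and $w_2=0$ if $t>0$.
\end{proof}

\begin{lemma}\label{lem:gap}
For each $\ell>0$, there is $\delta\in(0,1)$ such that every closed geodesic in $N_1$ of length at most $\ell$ that meets $F\times[-\delta,0)$ is tangent to $\xi$.
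\end{lemma}

\begin{proof}
Otherwise, there is a sequence of such geodesics, not tangent to $\xi$, through points of $F\times(-1,0)$ that approach $F$. A subsequence converges uniformly to a closed geodesic in $N_1$ through a point of $F\subset\partial N_1$. This limit is tangent to $F$, hence contained in $F$. So the geodesics of the subsequence eventually lie in the collar of $F$, contradicting Lemma~\ref{lem:collar}.
\end{proof}

\begin{lemma}\label{lem:types}
Let $f\colon Y\to M_n$ be straight, and let $U_i$ be a connected chart. If one of the following conditions holds at some $y\in U_i$, then it holds at all $y\in U_i$:
\begin{enumerate}[\rm (1)]
\item $f(y)\in N_1$, and $V_i(y)$ spans $\xi$;
\item {\rm (Case II only)} $f(y)\in F$, and $V_i(y)\in\cD\setminus(\xi\cup\eta)$;
\item {\rm (Case II only)} $f(y)\in N_2$, and $V_i(y)$ spans $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
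Consider the set of points of $U_i$ where the given condition holds; for (2), require also that the angle between $V_i$ and $\xi$ be the same as at the initial point. This set is closed, since $|V_i|$ is constant. We show that it is open. As $V_i$, $\xi$, and $\eta$ are parallel, it suffices to verify that each of its points $y$ has a neighborhood mapped into $N_1$, $F$, or $N_2$, respectively.

This is clear if $f(y)$ is not in a wall. If $f(y)$ is in a wall, then so is $\gamma_{i,y}$, and $\gamma_{i,y'}$ lies in its collar for all $y'$ near $y$. In cases (1) and (2), $V_i(y')$ has a nonzero component along $\partial S$, so $t(f(y'))\leq0$ by Lemma~\ref{lem:collar}. In cases (2) and (3), it has a nonzero component along $\partial X$, so $t(f(y'))\geq0$.
\end{proof}

The three conditions are mutually exclusive. Moreover, if $f(y)\in F$ and $V_i(y)$ is a nonzero vector in $\cD$, then one of them holds.

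\section{Nonexistence of T-structures}\label{sec:proofs}

In this section, we combine the above results to prove the theorems in the Introduction. The main step is to extract a cycle in the wall $F$ from a map into $M_n$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:straighten}, we may assume that the given map $f\colon Y\to M_n$ is straight, and that the charts $U_i$ are connected. Divide the indices of the non-null charts into three sets:
\begin{itemize}
\item[] $\cA$, for the charts that satisfy (1) or (2) in Lemma~\ref{lem:types};
\item[] $\cC$, for the charts that satisfy (3);
\item[] $\cB$, for all the remaining non-null charts.
\end{itemize}
Take a shrinking $\{U_i'\}$ and functions $\lambda_\cA,\lambda_\cB$ as in Corollary~\ref{cor:cutoff}. Choose a regular value $c\in(0,1)$ of $\lambda=\lambda_\cA(1-\lambda_\cB)$, and set
\[
P=\{\lambda\geq c\},\qquad W=\partial P=\{\lambda=c\}.
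\]
The properties of $\lambda_\cA$ and $\lambda_\cB$ imply:
\begin{enumerate}[\rm (a)]
\item each point of $P$ lies in some $U_i$ with $i\in\cA$; in particular, $f(P)\subset N_1$;
\item $W$ is disjoint from $U_j'$ for all $j\in\cB$;
\item if $y\in W\cap U_i'$ with $i\in\cA$, then $\lambda_\cB(y)>0$, so $y\in U_j$ for some $j\in\cB$;
\item if all the charts $U_i$ containing a point $y\in Y$ have $i\in\cA$, then $\lambda(y)=1$.
\end{enumerate}
Endow the closed $(n-1)$-manifold $W$ with the T-structure given by finitely many components of the sets $W\cap U_i'$. Let $\delta$ be given by Lemma~\ref{lem:gap}, for some $\ell>\max_i|V_i|$.

\begin{claim}\label{claim:charts}
The image of each non-null chart of $W$ is either contained in $F$, or disjoint from $F\times(-\delta,\delta)$.
\end{claim}

Indeed, by (a), (b), and (c), any point $y$ in such a chart lies in $U_i\cap U_j$ for some $i\in\cA$ and $j\in\cB\cup\cC$. The $j$-th circle preserves $U_i\cap U_j$, so $\gamma_{j,y}$ is contained in $f(U_i)\subset N_1$. It is not tangent to $\xi$, as $j\in\cB\cup\cC$. By Lemma~\ref{lem:gap}, $f(y)\notin F\times[-\delta,0)$. The claim follows, since the chart is connected and maps into $N_1$.

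Let $\cE$ be the family of non-null charts of $W$ that map into $F$. Apply Corollary~\ref{cor:cutoff} to $W$, choose a regular value $c'\in(0,1)$ of $\lambda_\cE\colon W\to[0,1]$, and let
\[
Q=\{\lambda_\cE\geq c'\}\subset W,
\]
with the T-structure induced by this last shrinking. Then $f(Q)\subset F$. A point of $\partial Q$ does not lie in the shrinking of a chart in $\cE$, since $\lambda_\cE=1$ there. By Claim~\ref{claim:charts}, it does not lie in any other non-null chart. Thus $\partial Q$ is covered by null charts, and $f|_Q$ is a cycle in $F$. By (b), its velocities lie in $\cD$.

\begin{claim}\label{claim:degree}
The maps $f\colon Y\to M_n$ and $f|_Q\colon Q\to F$ have the same degree.
\end{claim}

Let $y$ be a regular point of $f$ with $f(y)$ in the interior of $N_1$, and let $U_i$ be any chart containing $y$. This chart is not null, by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:parallel}, all planes containing $V_i(y)$ have zero curvature. Near $f(y)$, the manifold $M_n$ is the product of a line tangent to $\xi$ with a negatively curved manifold of dimension at least $2$. Therefore $V_i(y)$ spans $\xi$, that is, $i\in\cA$. By (d), the point $y$ is in the interior of $P$.

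Denote by $\pr\colon F\times(-1,1)\to F$ the projection. By the theorems of Sard and Fubini, there are $q\in F$ and $\varepsilon\in(0,\delta)$ such that $(q,-\varepsilon)$ is a regular value of $f$, and $q$ is a regular value of both $\pr\circ f$ and $\pr\circ f|_W$, on the open sets where they are defined. We have just seen that $f^{-1}(q,-\varepsilon)$ lies in the interior of $P$, while $f(P)$ misses $F\times(0,1)$. Hence
\[
P\cap f^{-1}\big(\{q\}\times[-\varepsilon,\varepsilon]\big)
\]
is a compact $1$-manifold, whose boundary is the disjoint union of $f^{-1}(q,-\varepsilon)$ and
\[
A=W\cap f^{-1}\big(\{q\}\times[-\varepsilon,\varepsilon]\big).
\]
So $\deg f$ is the parity of the number of points in $A$. These points are regular for $\pr\circ f|_W$, and $\dim W=\dim F$, so none of them lies in a null chart of $W$, by Lemma~\ref{lem:kernel}. By Claim~\ref{claim:charts}, all charts of $W$ that contain them belong to $\cE$, and hence $\lambda_\cE=1$ on $A$. It follows that $A=(f|_Q)^{-1}(q)$. As $q$ is a regular value of $f|_Q$, this proves Claim~\ref{claim:degree}.

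\begin{claim}\label{claim:liftable}
The cycle $f|_Q$ is liftable.
\end{claim}

Let $\cO\subset Q$ be the orbit of a point $y$, let $\widehat\cO\subset\widehat Q$ be a component of its preimage, and let $H\subset G$ be the stabilizer of $\widehat\cO$. We must show that $H$ is trivial.

The orbit $\cO$ lies in the orbit of $y$ for the T-structure $\{U_i\}$, hence in every $U_j$ that contains $y$. By (a), one of these charts has its index $i$ in $\cA$. For each $U_j$ containing $y$, the geodesic $\gamma_{j,y}$ stays in $f(U_i)\subset N_1$ and passes through $f(y)\in F$, so $V_j(y)$ is tangent to $F$. By Lemma~\ref{lem:parallel}, $V_j|_\cO$ is a parallel section of $f^*TF$. Its pullback to $\widehat\cO$ is therefore a constant vector in $\R^{n-1}$, which is fixed by the linear parts of all elements of $H$.

The vector obtained from $V_i$ has nonzero $\theta$-component. In Case II, the linear parts of $\rho$ and $\sigma\rho$ change the sign of this component. So $H\subset\langle\sigma\rangle$ in both cases, and it remains to exclude $\sigma$.

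Suppose that $y\in U_j$ for some $j\in\cB$. Then $V_j(y)\notin\cD$, by Lemma~\ref{lem:types} and the definition of $\cB$. Thus $V_j(y)$ has nonzero $x$-component, and $\sigma\notin H$. Suppose instead that there is no such $j$. By (b) and (c), every chart of $Q$ containing $y$ is null or comes from an index in $\cC$. The velocities of these charts have zero $\theta$-component, so the coordinate $\theta$ is constant on the image of $\widehat\cO$ in $\Sigma_{n-2}\times\Sigma_1$. Since $\sigma$ shifts $\theta$ by half a period, again $\sigma\notin H$. This proves Claim~\ref{claim:liftable}.

Proposition~\ref{prop:parity} now gives $\deg f|_Q=0$, and $\deg f=0$ by Claim~\ref{claim:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The manifold $M_n$ is closed, connected, and nonpositively curved by construction. It has no T-structure, by Theorem~\ref{thm:B} applied to the identity map.

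Cover $\widehat M_n$ by the components of $X\times\partial S$ and of $\partial X\times S$, each enlarged by the adjacent parts of $\{|t|<\frac12\}$. The circles in $\partial S$ and the tori in $\partial X$ act on these open sets by translations. The actions are free, and on each overlap they combine into a free action of an $(n-1)$-torus. This is a polarized T-structure on $\widehat M_n$. The group $G$, of order $2$ or $4$, permutes the charts and normalizes the actions, since it acts affinely on $\partial X$ and $\partial S$. So the structure descends to a polarized F-structure on $M_n$, whose minimal volume then vanishes by \cite{cg1}.

Finally, $\widehat M_n$ is orientable, as the boundary of $X\times S$. The effect of an element of $G$ on the orientations of $X$ and $S$ can be read on $\Sigma_{n-2}$ and $\Sigma_1$. If $n\geq4$, then $x$ has an even number of coordinates, so $\sigma$ preserves both orientations, while $\rho$, when present, reverses both. Hence $M_n$ is orientable.
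\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:A} provides the counterexamples, and the positive statements are known, as we now recall. The case $n=1$ is trivial. A closed manifold with an F-structure has zero minimal entropy, and therefore zero simplicial volume~\cite{pp03}. The closed connected surfaces with this property are the sphere, the projective plane, the torus, and the Klein bottle, all of which have nontrivial circle actions. By Perelman's geometrization theorem, see \cite{kleinerlott}, and \cite{soma}, a closed orientable $3$-manifold with zero simplicial volume is a graph manifold. It can thus be assembled from products of compact surfaces with $S^1$, by linear identifications of boundary tori, and the circle factors define a T-structure.
\end{proof}

\end{document}
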